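\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ebb}{\mathbb{E}}

\title{A Short Proof for Non-Clairvoyant Scheduling with Progress Bars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scheduling with an untrusted progress bar, each job sends a signal that is supposed to mark an $\alpha$ fraction of its unknown processing time. Benomar, Cosson, Lindermayr and Schl\"oter showed that a natural algorithm for this problem is consistent, robust and smooth. We give a short, self-contained proof of their theorem, with the same algorithm and constants. Robustness needs no case distinction, and consistency and smoothness share one distinction between two cases. One application of Cauchy--Schwarz then improves the robustness from $1+1/(\rho\alpha)$ to $2/\sqrt{\rho\alpha}$, where $\rho$ is the parameter of the algorithm. This bound is tight up to an additive $2$ and answers a question of those authors. The same viewpoint gives a short proof of their guarantee for stochastic progress bars.
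\end{abstract}

\section{Introduction}

We consider $n$ jobs that are present at time $0$ and share a single machine. Preemption is free, and the objective is the total completion time. A scheduler that knows the processing times should run the shortest job first \cite{Smi56}. A \emph{non-clairvoyant} scheduler discovers a processing time only by finishing the job. Its best competitive ratio is $2$, which Round-Robin attains \cite{MPT94}.

\emph{Learning-augmented} algorithms try to beat this factor with advice that may be wrong \cite{PSK18,WZ20}. They are judged by their ratio under correct advice (\emph{consistency}), their ratio under arbitrary advice (\emph{robustness}), and the growth of their cost with the error (\emph{smoothness}). For predictions given in advance, the deterministic tradeoff between the first two criteria was recently determined up to a constant factor by Li, Christianson and Li \cite{LCL26}, and exactly by Benomar and Perchet \cite{BP26}.

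Benomar, Cosson, Lindermayr and Schl\"oter \cite{BCLS25} proposed a model in which advice arrives during execution, through \emph{progress bars}. Accurate signals were also studied in \cite{GKL+25}, and randomly timed signals in \cite{CLLS26}. The main theorem on untrusted signals, \cite[Theorem~2.4]{BCLS25}, gives all three guarantees for one algorithm. Its proof takes a shorter and a longer job and follows their execution through six cases. We know of no other proof, and \cite{LCL26,BP26} quote its robustness bound unchanged. This suggests a question: \emph{how much does one need to know about the schedule to prove the theorem?}

\subsection{Our results}

We show that two facts about the schedule suffice. Each has a proof of a few sentences.

\subsubsection{Single signal progress bar}

Job $j$ signals after a fraction $\beta_j$ of its processing time, while the announced fraction is $\alpha$. The algorithm of \cite{BCLS25} answers a signal by running the job alone for a limited time. We call this period a \emph{burst}.

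\paragraph{A short proof.}
Theorem~\ref{thm:main} is the theorem of \cite{BCLS25} at full strength. The first fact we use is that a job can get ahead of another only through its own burst. This gives robustness directly. For the other two guarantees we order a pair of jobs \emph{by signal} instead of by size. If the earlier burst finishes its job, the second fact gives the cost of the pair. If it does not, that job's error is a fixed fraction of its size and pays for the whole pair. We never need to know whether the other burst succeeds, or when one job catches up with the other.

Several ingredients are already in \cite{BCLS25}. The cost of a pair after a successful burst, and the bound on an inversion by two errors, occur in their analysis of blindly following the signals. Their Case~1 contains our first fact and the charging step, in the situation where the shorter job signals too early. The simplification comes from stating the first fact for all pairs and from ordering by signal, which makes the remaining cases unnecessary.

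\paragraph{Sharper guarantees.}
Theorem~\ref{thm:sharp} shows that the same algorithm is $2/\sqrt{\rho\alpha}$-robust, and it removes a factor $1/\rho$ from the smoothness bound. For $\rho=1$, the robustness matches the order of the lower bound in \cite{BCLS25}, which closes the gap left open there. The algorithms of \cite{LCL26,BP26} also reach robustness $O(1/\sqrt\alpha)$ at consistency $1+\alpha$, but they need their predictions at time $0$.

\subsubsection{Stochastic progress bar}

Theorem~\ref{thm:stoch} recovers the ratio $1+(12/g)^{1/3}$ of \cite[Theorem~4.2]{BCLS25} for Poisson progress bars of granularity $g$. A second-moment bound replaces the two integral lemmas of the original proof. We do not revisit the combining algorithm or the lower bounds of that paper.

\subsection{Notation and organization}

Job $j\in[n]$ has size $p_j>0$ and completion time $C_j$. Its \emph{elapsed time} $e_j(t)$ is the work it has received by time $t$. Write $d(j,i)=e_j(C_i)\le p_j$, and let $D(i,j)=d(i,j)+d(j,i)$ be the cost of the pair $\{i,j\}$. A schedule without idle time has $C_i=\sum_j d(j,i)$. Summing over $i$, and using that shortest-first is optimal \cite{Smi56}, gives the standard decomposition \cite{MPT94}
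\begin{equation}\label{eq:pairs}
\alg=\sum_j p_j+\sum_{i<j}D(i,j),\qquad
\opt=\sum_j p_j+\sum_{i<j}\min(p_i,p_j).
\end{equation}
Our proofs use no other result on scheduling.

Sections~\ref{sec:signal} and~\ref{sec:stoch} state the results, and the appendix proves them. The complete proof of the main theorem is Appendix~\ref{app:main}.

\section{Scheduling with untrusted signal}\label{sec:signal}

Fix $\alpha,\rho\in(0,1]$. Job $j$ signals once, when its elapsed time reaches $s_j=\beta_jp_j$, for an unknown $\beta_j\in[0,1]$. An algorithm is \emph{$c$-robust} if $\alg\le c\cdot\opt$ on every instance. It is \emph{$c$-consistent} if this holds whenever all $\beta_j$ equal $\alpha$. We set
\[
\kappa=\frac1{\rho\alpha}\ge1,\qquad
\pi_j=\frac{s_j}{\alpha},\qquad
\eps_j=|\pi_j-p_j|=\frac{|\beta_j-\alpha|\,p_j}{\alpha}.
\]
Thus $\pi_j$ is the size suggested by the signal, and $\eps_j$ is its error.

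\subsection{Consistency, robustness and smoothness}

Shortest Elapsed Time First (SETF) divides the machine equally among the unfinished jobs of least elapsed time. Algorithm~\ref{alg:burst} is Algorithm~1 of \cite{BCLS25}. Simultaneous signals are served in any order before SETF resumes. A burst may be empty, as when $\beta_j\in\{0,1\}$, so every job has exactly one.

\begin{algorithm}[h]
\caption{SETF with bursts \cite{BCLS25}}\label{alg:burst}
\While{some job is unfinished}{
Run SETF.\\
\If{a job $j$ signals}{
Run $j$ alone until its elapsed time is $\min(p_j,\kappa s_j)$.
}
}
\end{algorithm}

The analysis rests on the following two facts.

\begin{lemma}[Overtaking]\label{lem:over}
If $d(j,i)>p_i$, then $s_j\le p_i$ and $d(j,i)\le\kappa s_j$. In particular, $d(j,i)\le\kappa p_i$ for all $i,j$.
\end{lemma}

\begin{lemma}[First signal]\label{lem:first}
Suppose that the burst of job $a$ precedes that of job $b$. Then $s_a\le s_b$, and if the burst finishes $a$, then $D(a,b)\le p_a+s_a$.
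\end{lemma}

\begin{theorem}[{\cite[Theorem~2.4]{BCLS25}}]\label{thm:main}
For every $\rho\in(0,1]$, Algorithm~\ref{alg:burst} has consistency $1+\alpha$ and robustness $1+\frac1{\rho\alpha}$. For $\rho<1$ it also satisfies
\[
\alg\le(1+\alpha)\opt+\frac{2n}{\rho(1-\rho)\alpha^2}\sum_{j=1}^n|\beta_j-\alpha|\,p_j .
\]
\end{theorem}

\subsection{Sharper guarantees}

Lemma~\ref{lem:over} says more than Theorem~\ref{thm:main} needs. A single pair can cost nearly $1+\kappa$ times its optimum, but only if its two sizes are far apart. The pairs of similar size then contribute enough to $\opt$ to absorb most of this loss.

\begin{theorem}\label{thm:sharp}
For every $\rho\in(0,1]$, Algorithm~\ref{alg:burst} has robustness $2\sqrt\kappa=2/\sqrt{\rho\alpha}$. For $\rho<1$ it also satisfies
\[
\alg\le(1+\alpha)\opt+\frac{(1+\alpha)(n-1)}{(1-\rho)\alpha^2}\sum_{j=1}^n|\beta_j-\alpha|\,p_j .
\]
\end{theorem}

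Since $2\sqrt\kappa\le1+\kappa$, both bounds imply their counterparts in Theorem~\ref{thm:main}. The robustness bound is nearly exact.

\begin{proposition}\label{prop:tight}
Algorithm~\ref{alg:burst} is not $c$-robust for any $c<2\sqrt\kappa-2$.
\end{proposition}

The robustness proof writes $\opt$ as an integral over size thresholds, as in \cite{BP26}, and applies Cauchy--Schwarz. That inequality also gives a square-root ratio for multi-resource scheduling in \cite{BIL26}. The closest general tool is the Global Delay Theorem of \cite{CLLS26}, which turns a bound $D(i,j)\le p_i f(p_i/p_j)$ for $p_i\le p_j$ into the ratio $\int_0^1f(t^2)\,dt$. It requires a concave nonincreasing $f$. Our function $f(x)=1+\min(1/x,\kappa)$ is not concave for $\kappa>1$, and its concave majorants only give ratios of order $\kappa$.

\subsection{Relation to scheduling with predictions}\label{sec:pred}

As observed in \cite{BCLS25}, a predicted size $y_j$ can be turned into a signal at elapsed time $\min(p_j,\alpha y_j)$. Correct predictions then give correct signals, so lower bounds for predictions carry over to signals. With predicted sizes, the least robustness of a deterministic $(1+\alpha)$-consistent algorithm is $\alpha^{-1/2}+\frac16+O(\sqrt\alpha)$ as $\alpha\to0$ \cite{BP26}. Hence Algorithm~\ref{alg:burst} with $\rho=1$ is within a factor $2+o(1)$ of the best deterministic robustness in the signal model.

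Both \cite{LCL26} and \cite{BP26} report an anonymous manuscript that obtains robustness $\min\{2/\sqrt\alpha,\,2+1/\sqrt\alpha\}$ from a predicted order of the jobs. We have not seen it, and its analysis may use an inequality like the one in Appendix~\ref{app:sharp}.

\section{Scheduling with stochastic progress bar}\label{sec:stoch}

\paragraph{Model.}
Each job $j$ has its own independent Poisson process of rate $g$. For $h\in[g]$, its bar makes its $h$-th jump when the processed fraction of the job reaches the $h$-th point of that process, or at completion if that point exceeds $1$.

\paragraph{Repeated Explore-Then-Commit.}
The algorithm of \cite{BCLS25} has a threshold $k\le g$. It runs Round-Robin, and when a bar makes its $k$-th jump, it runs that job to completion. This is SETF with bursts of unlimited length, where the $k$-th jump is the signal.

\begin{theorem}[{\cite[Theorem~4.2]{BCLS25}}]\label{thm:stoch}
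For $g\ge12$ and $k=\lceil(g/2)^{2/3}\rceil+1$, Repeated Explore-Then-Commit satisfies $\Ebb[\alg]\le\bigl(1+(12/g)^{1/3}\bigr)\opt$.
\end{theorem}

The original proof computes the probability that two jobs are inverted and maximizes over the ratio of their sizes. We bound the cost of an inversion pointwise by a random variable that does not depend on this ratio, so no maximization is needed.

\section{Conclusion and open directions}

The guarantees for an untrusted signal follow from two elementary facts about SETF with bursts. The same facts determine the robustness of the algorithm up to an additive constant.

Two questions remain. First, the best deterministic robustness at consistency $1+\alpha$ in the signal model lies between $(1+o(1))/\sqrt\alpha$ and $2/\sqrt\alpha$. By Proposition~\ref{prop:tight}, a smaller leading constant would need a different algorithm. Second, \cite{BCLS25} prove robustness $1+1/\alpha$ on parallel identical machines, and we do not know whether a square-root bound holds there.

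\newpage
\appendix

\section{Proofs of Section~\ref{sec:signal}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:over}]
While $i$ is unfinished, SETF runs no job whose elapsed time exceeds $p_i$. So if $d(j,i)>p_i$, job $j$ crosses the whole range $(p_i,d(j,i)]$ of elapsed times during its burst. The burst covers only elapsed times in $[s_j,\kappa s_j]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Until the burst of $a$ starts, only SETF runs the two jobs, so their elapsed times are equal. At that moment both equal $s_a$, and $b$ has not passed $s_b$. If the burst finishes $a$, then $d(b,a)=s_a$, while $d(a,b)\le p_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix two jobs $a,b$, named so that the burst of $a$ comes first, and let $m=\min(p_a,p_b)$. The shorter job delays the longer one by at most $m$. By Lemma~\ref{lem:over}, the longer job delays the shorter one by at most $\kappa m$. Hence
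\begin{equation}\label{eq:rob}
D(a,b)\le(1+\kappa)m ,
\end{equation}
and \eqref{eq:pairs} gives robustness.

The burst finishes $a$ exactly when $\kappa s_a\ge p_a$, that is, when $\pi_a\ge\rho p_a$.

\emph{If $\pi_a\ge\rho p_a$}, Lemma~\ref{lem:first} gives $D(a,b)\le p_a+\alpha\pi_a$ and $\pi_a\le\pi_b\le p_b+\eps_b$. Thus $\max(p_a,\pi_a)=\min(p_a,\pi_a)+\eps_a\le m+\eps_b+\eps_a$, and
\begin{equation}\label{eq:good}
D(a,b)\le(1+\alpha)(m+\eps_a+\eps_b).
\end{equation}
With correct signals every pair is of this kind and all errors vanish, so \eqref{eq:pairs} gives consistency.

\emph{If $\pi_a<\rho p_a$} and $\rho<1$, then $\eps_a>(1-\rho)p_a\ge(1-\rho)m$, and \eqref{eq:rob} gives
\begin{equation}\label{eq:bad}
D(a,b)\le\frac{1+\kappa}{1-\rho}\,\eps_a .
\end{equation}

So for $\rho<1$, every pair satisfies $D(a,b)\le(1+\alpha)m+\frac{1+\kappa}{1-\rho}(\eps_a+\eps_b)$. Each job lies in $n-1$ pairs, and $1+\kappa\le2\kappa$. By \eqref{eq:pairs},
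\[
\alg-(1+\alpha)\opt\le\frac{2\kappa n}{1-\rho}\sum_j\eps_j
=\frac{2n}{\rho(1-\rho)\alpha^2}\sum_j|\beta_j-\alpha|\,p_j .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\begin{proof}
Let $N(x)$ be the number of jobs of size greater than $x$. Lemma~\ref{lem:over} gives $d(j,i)\le\min(p_j,\kappa p_i)$. Summing over all ordered pairs, including $i=j$, and applying Cauchy--Schwarz,
\[
\alg\le\sum_{i,j}\min(p_j,\kappa p_i)
=\int_0^\infty N(x)\,N(x/\kappa)\,dx
\le\sqrt\kappa\int_0^\infty N(x)^2\,dx .
\]
The last integral equals $\sum_{i,j}\min(p_i,p_j)$, which is at most $2\,\opt$ by \eqref{eq:pairs}.

For smoothness, we only replace \eqref{eq:bad}. Suppose that $\pi_a<\rho p_a$. By Lemma~\ref{lem:over}, either $d(b,a)\le p_a$, or $s_b\le p_a$ and then $d(b,a)\le p_b\le s_b/\alpha+\eps_b\le p_a/\alpha+\eps_b$. In both cases,
\[
D(a,b)\le\Bigl(1+\frac1\alpha\Bigr)p_a+\eps_b\le\frac{1+\alpha}{(1-\rho)\alpha}\,(\eps_a+\eps_b).
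\]
This coefficient also dominates the one in \eqref{eq:good}. Summing over the pairs as before gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}

\begin{proof}
We may assume $r=\sqrt\kappa>1$. Fix $\eta\in(0,1)$ and integers $L,M\ge1$. For each $\ell\in[L]$, take $\lceil Mr^{-\ell}\rceil$ jobs of size $r^{2\ell}$. Give every job $\beta_j=(1-\eta)/\kappa$, so that its burst stops at $(1-\eta)p_j$.

Each job $i$ then finishes under SETF, at a moment when all unfinished jobs have elapsed time at least $p_i$. A job $j$ with $p_j\le\kappa p_i$ has $s_j<p_i$, so its burst is over by then, and $d(j,i)\ge(1-\eta)p_j$. Therefore, with $h$ and $\ell$ ranging over $[L]$ and $M\to\infty$,
\[
\alg\ge(1-\eta)M^2\sum_{\ell\le h+1}r^{\ell-h},
\qquad
2\,\opt=M^2\sum_{h,\ell}r^{-|h-\ell|}+O(M).
\]
Divided by $L$, the two double sums tend to $\frac{r^2}{r-1}$ and $\frac{r+1}{r-1}$ as $L\to\infty$. Letting $M\to\infty$, then $L\to\infty$, then $\eta\to0$ shows that the robustness is at least $\frac{2r^2}{r+1}>2r-2$.
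\end{proof}

\section{Proofs of Section~\ref{sec:stoch}}

\subsection{Proof of Theorem~\ref{thm:stoch}}

\begin{proof}
Job $j$ signals at $s_j=p_j\min(1,G_j/g)$, where the $G_j$ are independent Gamma variables of shape $k$ and rate $1$. Fix two jobs with $p_i\le p_j$, and let $a$ be the one whose burst comes first. The proof of Lemma~\ref{lem:first} does not use the length of a burst, so $D(i,j)\le p_a+s_a$ with $s_a\le s_i\le p_iG_i/g$.

If $p_a>p_i$, then $a=j$ and $s_j\le s_i<p_j$. In that case $p_jG_j/g=s_j\le p_iG_i/g$, so $p_a\le p_iG_i/G_j$. Writing $x_+=\max(x,0)$, we always have
\[
\frac{D(i,j)}{p_i}\le1+\frac{G_i}{g}+\frac{(G_i-G_j)_+}{G_j}.
\]
Dividing the Gamma density of shape $k$ by its argument gives $\frac1{k-1}$ times the density of shape $k-1$. So the last term has mean $\Ebb[Z_+]/(k-1)$, where $Z=G_i-H$ and $H$ is an independent Gamma variable of shape $k-1$ and rate $1$. Since $\Ebb[Z]=1$ and $\Ebb[Z^2]=2k$, we get $\Ebb[Z_+]=\frac12(\Ebb[Z]+\Ebb|Z|)\le\frac12(1+\sqrt{2k})$. By \eqref{eq:pairs},
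\[
\frac{\Ebb[\alg]}{\opt}\le1+\frac kg+\frac{1+\sqrt{2k}}{2(k-1)} .
\]

It remains to substitute $k$. Put $y=(g/2)^{1/3}$. Then $y^2>3.3$, $k\ge5$ and $k-2<y^2\le k-1$. Treating $k=5$ and $k\ge6$ separately for the first term,
\[
y\cdot\frac kg=\frac{k}{2y^2}\le\max\Bigl(\frac5{6.6},\frac68\Bigr)<0.76,
\qquad
y\cdot\frac{1+\sqrt{2k}}{2(k-1)}\le\frac{1+\sqrt{2k}}{2\sqrt{k-1}}\le\frac{1+\sqrt{10}}4<1.05 .
\]
As $1.81<6^{1/3}$, the ratio is at most $1+6^{1/3}/y=1+(12/g)^{1/3}$.
\end{proof}

\end{document}
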